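\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{thmtools,thm-restate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\LL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\code}{code}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\odim}{odim}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\dist}{dist}

\title{Approximating the Embedding Dimension\\ of Convex Codes Is Hard}
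\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every fixed $d$ it is NP-hard, under randomized reductions, to distinguish simplicial complexes that are codes of convex open sets in $\R^3$ from complexes that are not even nerves of convex sets in $\R^d$. The same holds for degree two codes, with $\R^4$ in place of $\R^3$. Hence, unless $\mathrm{NP}=\mathrm{ZPP}$, no polynomial-time invariant determines the embedding dimension even up to an arbitrary function. Our main construction turns a list of separation requirements into a simplicial complex at the cost of two dimensions, and we combine it with the recent theorem on 2-to-1 games with perfect completeness.
\end{abstract}

\section{Introduction}

Let $\U=\{U_1,\ldots,U_n\}$ be a collection of convex open sets in $\R^d$, and write $[n]=\{1,\ldots,n\}$. Listing the sets that contain each point of $\R^d$ produces the \emph{code}
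\[
\code(\U)=\big\{\{i\in[n]\mid p\in U_i\}\ \big|\ p\in\R^d\big\}\subseteq 2^{[n]}.
\]
A code that arises in this way is \emph{convex}, and $\U$ is a \emph{realization} of it. Its members are \emph{codewords}, and the points that produce a given codeword form its \emph{atom}. The least dimension in which a code $\C$ has a realization is its \emph{embedding dimension} $\odim(\C)$.

Convex codes were introduced by Curto, Itskov, Veliz-Cuba, and Youngs \cite{civy} as a model for the activity of place cells. Two questions have guided the subject \cite{whatmakes}: which codes are convex, and what does a convex code reveal about the dimension of the space that produced it? Kunin, Lienkaemper, and Rosen \cite{klr} showed that the first question is NP-hard. Our work concerns the second, for codes whose convexity is not in doubt.

For some such codes there is a complete answer. Curry, Jeffs, Youngs, and Zhao \cite{cjyz} studied \emph{degree two} codes, which are determined by the disjointness and containment relations among pairs of sets. They identified the inductively pierced codes as the degree two codes whose general relationship graph is chordal, and computed in polynomial time the least dimension in which such a code can be realized by well-formed balls. One would like to extend this to larger classes and to arbitrary convex sets, at least approximately. We show that no approximation is possible, however coarse, unless $\mathrm{NP}=\mathrm{ZPP}$ (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}).

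\paragraph{Complexes and Nerves.}
A \emph{simplicial complex} is a code that is closed under taking subsets, and its codewords are called \emph{faces}. Every complex is a convex code \cite{whatmakes,cgik}. The complexes that are degree two codes are the \emph{flag} complexes, whose minimal non-faces all have two elements.

The \emph{nerve} of a collection of sets is the complex formed by the subcollections that have a common point. A complex $\Delta$ is \emph{$d$-representable} if it is the nerve of convex sets in $\R^d$, and we write $\rep(\Delta)$ for the least such $d$. Any realization of $\Delta$ has nerve $\Delta$, so
\[
\rep(\Delta)\le \odim(\Delta).
\]

Describing the $d$-representable complexes is a classical problem, surveyed by Tancer \cite{survey}. The $1$-representable complexes are the clique complexes of interval graphs, and a complex of dimension $k$ is always $(2k+1)$-representable. Wegner \cite{wegner} proved that $d$-representable complexes are $d$-collapsible and $d$-Leray. These conditions are far from sufficient, since Tancer \cite{planes} found $2$-collapsible complexes with $\rep(\Delta)$ arbitrarily large. He also proved that deciding $d$-representability is NP-hard for each fixed $d\ge2$ \cite{tancernp}. That result excludes approximation ratios below $3/2$. It leaves room for an efficient test that determines $\rep(\Delta)$ up to a constant factor, or up to some larger function, and to our knowledge no earlier result rules out such a test.

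\paragraph{Approximating the Embedding Dimension.}
As in \cite{survey}, a complex is given as input by the list of all its faces. We call a promise problem \emph{NP-hard under randomized reductions} if a randomized polynomial-time algorithm always maps satisfiable 3-CNF formulas to instances of the first kind, and maps each unsatisfiable formula to an instance of the second kind with probability at least $1/2$.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Fix $d\ge4$. The following problems are NP-hard under randomized reductions, even for complexes of dimension at most $d$.
\begin{itemize}
\item[(I)] Given a complex $\Delta$, distinguish $\odim(\Delta)\le3$ from $\rep(\Delta)>d$.
\item[(II)] Given a flag complex $\Delta$, distinguish $\odim(\Delta)\le4$ from $\rep(\Delta)>d$.
\end{itemize}
\end{restatable}

The theorem applies to $\odim$ and $\rep$ simultaneously. It shows that the gap between the Leray number and representability cannot be closed by any other efficient invariant, nor by any family of obstructions that can be efficiently verified.

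\begin{restatable}{corollary}{maincor}\label{cor:main}
\leavevmode
\begin{itemize}
\item[(a)] Unless $\mathrm{NP}=\mathrm{ZPP}$, there do not exist a polynomial-time computable invariant $w(\Delta)\in\mathbb N$ and a nondecreasing function $f\colon\mathbb N\to\mathbb N$ such that every flag complex satisfies
\[
w(\Delta)\le f(\odim(\Delta))\quad\text{and}\quad\rep(\Delta)\le f(w(\Delta)).
\]
In particular, neither $\odim$ nor $\rep$ can be approximated within a constant factor, or within any function of its own value.
\item[(b)] Unless the polynomial hierarchy collapses, for no $d$ is there a class of complexes in $\mathrm{NP}$ that contains every $\Delta$ with $\rep(\Delta)>d$ and no $\Delta$ with $\odim(\Delta)\le3$.
\end{itemize}
\end{restatable}

\paragraph{Separation Systems.}
A complex prescribes the emptiness or nonemptiness of \emph{every} intersection, and this is the main difficulty in proving Theorem~\ref{thm:main}. A reduction must write down the entire nerve of a low-dimensional arrangement without knowing the satisfying assignment on which that arrangement depends. We therefore pass through a looser problem, in which most intersections are left unspecified.

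\begin{definition}\label{def:system}
Let $q\in\{2,3\}$. A \emph{$q$-system} on $[n]$ is a nonempty family $\F$ of subsets of $[n]\times[q]$, called \emph{rows}. It is \emph{proper} if no row contains a set of the form $\{s\}\times[q]$. Given a map $p\colon\F\to\R^d$, put
\[
P_{s,j}=\conv\{p(\rho)\mid \rho\in\F,\ (s,j)\in\rho\}.
\]
We call $p$ a \emph{weak solution} if $P_{s,1}\cap\cdots\cap P_{s,q}=\emptyset$ for every $s\in[n]$, and a \emph{strong solution} if for every $s$ some two of $P_{s,1},\ldots,P_{s,q}$ are disjoint.
\end{definition}

For $q=2$ the two kinds of solution agree. A proper $2$-system is a partial sign matrix, and the least dimension of a solution is within one of its sign-rank. See Bhangale and Kopparty \cite{bk} for the hardness of computing sign-rank exactly. Allowing $q=3$ is what lets us reach $\R^3$.

\begin{example}
Let $\Delta$ be any complex on $[n]$, and let $\F=\{\sigma\times\{1\}\mid\sigma\in\Delta\}$. Every $P_{s,2}$ is empty, so every map $\F\to\R^1$ is a strong solution. Yet the rows form a copy of $\Delta$, and $\rep(\Delta)$ can be arbitrarily large. Thus the complex generated by the rows of a system need not inherit its low-dimensional solutions.
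\end{example}

\paragraph{Lifting Systems to Complexes.}
Our main construction produces a complex that does inherit both the solutions and the obstructions of a system.

\begin{restatable}{theorem}{liftthm}\label{thm:lift}
Given a proper $q$-system $\F$ on $[n]$ and an integer $d\ge1$, one can sample, in time polynomial in $n$, $|\F|$, and $d$, the maximal faces of a random complex $\Delta$ with the following properties.
\begin{itemize}
\item[(i)] Every face has at most $\max\{q-1,\max_{\rho\in\F}|\rho|\}$ elements, and if $q=2$ then $\Delta$ is flag.
\item[(ii)] If $\F$ has a strong solution in $\R^r$ with $r\ge1$, then $\odim(\Delta)\le r+2$.
\item[(iii)] If $\F$ has no weak solution in $\R^d$, then $\rep(\Delta)>d$ with probability at least $1/2$.
\end{itemize}
\end{restatable}

Each index $s$ becomes a family of parallel lines in a cubic grid, and each grid point receives a random row. There are far more points than lines, so a representation of $\Delta$ cannot adapt to the random choices and must contain a solution of $\F$. In the other direction, a quadratic map of $\R^3$ bends the lines into parabolic arcs whose convex hulls meet only where the lines did. A solution of $\F$ can then be stored in a small perturbation that the nerve does not detect.

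The lower bound uses the counting method of Alon, Frankl, and R\"odl \cite{afr}, which Hatami, Hatami, Pires, Tao, and Zhao \cite{hhptz} applied to randomly signed point--line incidences. Replacing an instance by a sparse random cover is an idea familiar from the work of Feder and Vardi \cite{fv} on constraint satisfaction. We prove Theorem~\ref{thm:lift} in Section~\ref{sec:lift}.

\paragraph{Constructing Hard Systems.}
The remaining ingredient is proved in Section~\ref{sec:hard}.

\begin{restatable}{proposition}{hardprop}\label{prop:hard}
Fix $d\ge1$, and let $(q,r)$ be $(3,1)$ or $(2,2)$. It is NP-hard to distinguish $q$-systems that have a strong solution in $\R^r$ from those that have no weak solution in $\R^d$, even when all rows have at most $d+1$ elements.
\end{restatable}

The proof is a long code reduction in the manner of Dinur, Mossel, and Regev \cite{dmr}. It starts from Khot's 2-to-1 conjecture with perfect completeness \cite{khot}, which is proved in a recent preprint of OpenAI \cite{openai}. A separate preprint of Fei, Minzer, and Wang \cite{fmw} proves the 4-to-1 version. Their result alone gives Theorem~\ref{thm:main} and Corollary~\ref{cor:main} with the dimensions $3$ and $4$ replaced by $10$, as we explain in Section~\ref{sec:conclusion}. Theorem~\ref{thm:lift} depends on neither preprint.

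\section{Lifting Systems to Complexes}\label{sec:lift}

We begin with a standard form of the separation theorem. We then define the complex and prove the three parts of Theorem~\ref{thm:lift} in order.

\begin{lemma}\label{lem:separation}
Compact convex sets $P_1,\ldots,P_q\subseteq\R^d$, possibly empty, have no common point if and only if there are affine functions $g_1,\ldots,g_q$ with sum zero such that $g_j>0$ on $P_j$ for each $j$.
\end{lemma}
\begin{proof}
Such functions clearly exclude a common point. Conversely, suppose there is none. If some $P_j$ is empty, take $g_j=1-q$ and let the other functions equal $1$. Otherwise, strictly separate $P_1\times\cdots\times P_q$ from the diagonal of $(\R^d)^q$. This gives linear functions $\lambda_j$ with sum zero whose minima $m_j=\min_{P_j}\lambda_j$ have a positive sum $m$. Take $g_j=\lambda_j-m_j+m/q$.
\end{proof}

For the rest of this section, fix a proper $q$-system $\F$ on $[n]$ and an integer $d\ge1$. Put
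\[
T=(100\,|\F|\,d^3n^3)^2,\qquad X=[T]^3,\qquad w_s=(1,s,s^2)\quad\text{for }s\in[n].
\]
For $x\in X$, let $\ell_s(x)\subseteq\R^3$ be the line through $x$ with direction $w_s$. Let $\LL$ be the set of all these lines. Every line in $\LL$ with direction $w_s$ contains a point $x\in X$ with $x-w_s\notin X$, and there are at most $(1+s+s^2)T^2$ such points. Hence
\begin{equation}\label{eq:lines}
|\LL|\le3n^3T^2.
\end{equation}

\begin{definition}\label{def:lift}
Choose a row $\rho_x\in\F$ for each $x\in X$, uniformly and independently. The \emph{lift} of $\F$ is the complex $\Delta$ on $\LL\times[q]$ whose faces are the subsets of the sets
\begin{align*}
F_x&=\{(\ell_s(x),j)\mid(s,j)\in\rho_x\}&&\text{for }x\in X,\\
F_{\ell,j}&=\{\ell\}\times([q]\setminus\{j\})&&\text{for }\ell\in\LL,\ j\in[q].
\end{align*}
\end{definition}

Since $\F$ is proper, each set $\{\ell\}\times[q]$ is a minimal non-face. Every other non-face involves at least two lines.

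\begin{lemma}\label{lem:flag}
If $q=2$, then $\Delta$ is flag.
\end{lemma}
\begin{proof}
Let $\sigma$ consist of three or more pairwise adjacent vertices, so that it involves at least two lines. Vertices on distinct lines are adjacent only if those lines meet at some $x\in X$ and both vertices lie in $F_x$. The lines of $\sigma$ therefore meet pairwise, and have distinct directions. Any three of the vectors $w_s$ are linearly independent, so no three of these lines are coplanar. It follows that they all pass through one point $x$. Each vertex of $\sigma$ is adjacent to a vertex of $\sigma$ on another line, and so $\sigma\subseteq F_x$.
\end{proof}

We turn to realizing $\Delta$. We will repeatedly use the following \emph{stability} property: if finitely many compact sets have no common point, then neither do their sufficiently small neighborhoods.

For each $\ell\in\LL$, choose distinct points $z_{\ell,1},\ldots,z_{\ell,q}\in\ell\setminus X$ that lie on no other line of $\LL$. Let $Z$ consist of these points together with $X$, and write $F_z=F_{\ell,j}$ when $z=z_{\ell,j}$. Then the sets $F_z$ for $z\in Z$ generate $\Delta$, and $(\ell,j)\in F_z$ implies $z\in\ell$.

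For $\eps>0$, consider the bijection of $\R^3$ given by
\[
\Psi(x_1,x_2,x_3)=(x_1,\ x_2+\eps x_1^2,\ x_3+2\eps x_1x_2),
\]
and let $D_\ell=\conv\Psi(Z\cap\ell)$. The first two coordinates of $\Psi$ map each $\ell\in\LL$ bijectively onto a parabola, the graph of a quadratic with leading coefficient $\eps$. Along $\ell$ the third coordinate is quadratic in $x_1$, so it is an affine function of the first two. Thus $D_\ell$ is a polygon, and every point of $\Psi(Z\cap\ell)$ is one of its vertices.

\begin{lemma}\label{lem:bend}
If $\eps>0$ is sufficiently small, then $D_\ell\cap D_{\ell'}=\Psi(Z\cap\ell\cap\ell')$ for all distinct $\ell,\ell'\in\LL$.
\end{lemma}
\begin{proof}
For disjoint lines this follows from stability, since $\Psi$ tends to the identity on the finite set $Z$. Suppose that $\ell$ and $\ell'$ meet at a point $o$, and let $w_s$ and $w_{s'}$ be their directions, so $s\ne s'$. We have
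\[
\Psi(o+\lambda w_s)=\Psi(o)+\lambda\widetilde w_s+\eps\lambda^2\kappa_s,
\]
where $\widetilde w_s=w_s+2\eps(0,o_1,o_2+so_1)$ and $\kappa_s=(0,1,2s)$, and likewise for $s'$. Let $N$ be the cross product $\widetilde w_s\times\widetilde w_{s'}$. At $\eps=0$ we have $N=(s'-s)(ss',-s-s',1)$, and hence
\[
N\cdot\kappa_s=-(s-s')^2<0,\qquad N\cdot\kappa_{s'}=(s-s')^2>0.
\]
These signs persist for small $\eps>0$. The affine function $y\mapsto N\cdot(y-\Psi(o))$ is then negative on $\Psi(\ell\setminus\{o\})$ and positive on $\Psi(\ell'\setminus\{o\})$. It must vanish at any common point of $D_\ell$ and $D_{\ell'}$. So a common point exists only if $o\in Z$, and it then equals $\Psi(o)$.
\end{proof}

\begin{lemma}\label{lem:realize}
If $\F$ has a strong solution in $\R^r$ with $r\ge1$, then for every choice of the rows $\rho_x$, the code $\Delta$ is realized by interiors of polytopes in $\R^{r+2}$.
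\end{lemma}
\begin{proof}
Fix $\eps$ as in Lemma~\ref{lem:bend}. We write points of $\R^{r+2}$ as $(a,h)\in\R^2\times\R^r$, and identify $\R^3$ with the span of the first three standard basis vectors $e_1,e_2,e_3$. Each $\Psi(\ell)$ lies on the graph of an affine map $A_\ell\colon\R^2\to\R^r$.

\smallskip\noindent\underline{Step 1: Non-faces that involve two or more lines.}
For a vertex $v=(\ell,j)$ of $\Delta$, put
\[
B_v=\conv\{\Psi(z)\mid v\in F_z\}\subseteq D_\ell.
\]
Suppose that $\sigma$ involves at least two lines and that the sets $B_v$ with $v\in\sigma$ share a point. By Lemma~\ref{lem:bend}, this point is $\Psi(z)$ for some $z\in Z$ lying on every line of $\sigma$. For $v=(\ell,j)\in\sigma$, the point $\Psi(z)$ is a vertex of $D_\ell$, so it can belong to $B_v$ only if $v\in F_z$. Hence $\sigma\subseteq F_z$, and $\sigma$ is a face.

\smallskip\noindent\underline{Step 2: The non-faces $\{\ell\}\times[q]$.}
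Let $p$ be the strong solution. We assign a vector $b(z)\in\R^r$ to every $z\in Z$, starting with $b(x)=p(\rho_x)$ for $x\in X$. Let $\ell$ have direction $w_s$. Choose $i\ne i'$ with $P_{s,i}\cap P_{s,i'}=\emptyset$, and a nonconstant affine function $g$ that is negative on $P_{s,i}$ and positive on $P_{s,i'}$. Choose the remaining vectors so that
\[
g(b(z_{\ell,i}))>0,\qquad g(b(z_{\ell,i'}))<0,\qquad g(b(z_{\ell,i''}))=0,
\]
where the last condition applies only when $q=3$ and $i''$ is the third index. For $\delta>0$ put
\[
y(z)=\Psi(z)+\delta\,(0,b(z)),\qquad B'_v=\conv\{y(z)\mid v\in F_z\}.
\]

The affine function $(a,h)\mapsto g\big((h-A_\ell(a))/\delta\big)$ takes the value $g(b(z))$ at $y(z)$ whenever $z\in Z\cap\ell$. It is therefore negative at the generating points of $B'_{\ell,i}$ and positive at those of $B'_{\ell,i'}$, except that it vanishes at $y(z_{\ell,i''})$. If $q=2$, these two sets are disjoint. If $q=3$, their only common point is $y(z_{\ell,i''})$. This point is not in $B'_{\ell,i''}$, as one sees by projecting to $\R^2$, where it and the generating points of $B'_{\ell,i''}$ become distinct points of a parabola. In both cases $B'_{\ell,1},\ldots,B'_{\ell,q}$ have no common point.

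By Step 1 and stability, all other non-faces give empty intersections once $\delta$ is small. Fix such a $\delta$. Since $y(z)\in B'_v$ for all $v\in F_z$, the nerve of the sets $B'_v$ is $\Delta$.

\smallskip\noindent\underline{Step 3: An atom for every face.}
Choose distinct real numbers $t_\sigma$ for $\sigma\in\Delta$. For $\eta>0$ and $\sigma\subseteq F_z$, put
\[
y(z,\sigma)=y(z)+\eta t_\sigma e_3+\eta^2t_\sigma^2e_2,\qquad
C_v=\conv\{y(z,\sigma)\mid z\in Z,\ v\in\sigma\subseteq F_z\}.
\]
For small $\eta$, non-faces still give empty intersections. Given a nonempty face $\sigma$, choose $z$ so that $F_z$ is a maximal face containing $\sigma$. We claim that for small $\eta$ the point $y(z,\sigma)$ lies in $C_v$ only when $v\in\sigma$.

If $v\notin F_z$, then $y(z)\notin B'_v$ by maximality, and the claim follows from stability. Suppose that $v=(\ell,j)\in F_z\setminus\sigma$. Let $\phi(a,h)$ be the vertical height of $a$ above the line tangent to the parabola of $\ell$ at the projection of $y(z)$. This affine function vanishes at $y(z)$ and is positive at $y(z')$ for every other $z'\in Z\cap\ell$. Let $\psi$ be the third coordinate minus its value at $y(z)$. The affine function
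\[
\phi-2\eta t_\sigma\psi+\eta^2t_\sigma^2
\]
equals $\eta^2(t_{\sigma'}-t_\sigma)^2$ at $y(z,\sigma')$. For small $\eta$ it is also positive at all $y(z',\sigma')$ with $z'\in Z\cap\ell$ and $z'\ne z$. So it is positive on $C_v$ and zero at $y(z,\sigma)$, which proves the claim.

Finally, let $U_v$ be the Minkowski sum of $C_v$ and a sufficiently small open cube centered at the origin. Non-faces give empty intersections, so every codeword is a face. Every nonempty face $\sigma$ is the codeword at its point $y(z,\sigma)$, and $\emptyset$ is a codeword because the sets are bounded.
\end{proof}

For the lower bound we need Warren's theorem, in the form due to Pollack and Roy \cite[Theorem 6.2.1]{matousek}: if $m\ge k\ge2$, then $m$ real polynomials of degree at most $D$ in $k$ variables take at most $(50Dm/k)^k$ sign patterns in $\{+,0,-\}^m$.

\begin{lemma}\label{lem:obstruct}
If $\F$ has no weak solution in $\R^d$, then $\Delta$ is $d$-representable with probability at most $\exp\big(-T^3/(3|\F|)\big)$.
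\end{lemma}
\begin{proof}
Call a family $\Gamma=(g_{\ell,j})$ of affine functions on $\R^d$, indexed by $\LL\times[q]$, a \emph{separator} if $\sum_jg_{\ell,j}=0$ for every $\ell$. For $x\in X$, let $\F_\Gamma(x)$ be the set of rows $\rho$ for which the inequalities
\[
g_{\ell_s(x),j}(p)>0\qquad\text{for all }(s,j)\in\rho
\]
have a common solution $p\in\R^d$. If $\F_\Gamma(x)$ were all of $\F$, these points would form a weak solution by Lemma~\ref{lem:separation}. So $\F_\Gamma(x)\ne\F$ for every $x$, and for any fixed separator
\begin{equation}\label{eq:one}
\Pr\big[\rho_x\in\F_\Gamma(x)\text{ for all }x\in X\big]\le(1-1/|\F|)^{T^3}\le\exp(-T^3/|\F|).
\end{equation}

Suppose that $\Delta$ is the nerve of convex sets in $\R^d$. For each $x\in X$ choose a point in all the sets indexed by $F_x$, and shrink every set to the convex hull of the chosen points that it contains. Applying Lemma~\ref{lem:separation} to each non-face $\{\ell\}\times[q]$ gives a separator for which the event in \eqref{eq:one} occurs. It remains to count the functions $x\mapsto\F_\Gamma(x)$.

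Regard affine functions as vectors in $\R^{d+1}$. Adjoining the constant function $1$ and the $d$ coordinate functions to $\Gamma$ gives a spanning list of $M=q|\LL|+d+1$ vectors. By Gordan's theorem, finitely many affine functions fail to be simultaneously positive exactly when they and the constant $1$ admit a nontrivial linear dependence with nonnegative coefficients. The signs of the linear dependences of a spanning list are determined by the signs of its maximal minors \cite[Section 3.5]{om}. So $\F_\Gamma$ is determined by the signs of $M^{d+1}$ determinants, each a polynomial of degree at most $d+1$ in the $M(d+1)$ coordinates. By Warren's theorem there are at most $(50M^d)^{M(d+1)}$ possibilities.

By \eqref{eq:lines} we have $M\le11dn^3T^2$. Thus $50M\le T^3$, and the natural logarithm of the number of possibilities is at most
\[
2d^2M\ln(50M)\le66\,d^3n^3T^2\ln T\le66\,d^3n^3T^{5/2}=0.66\,T^3/|\F|.
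\]
A union bound with \eqref{eq:one} completes the proof.
\end{proof}

\liftthm*
\begin{proof}
Take the lift from Definition~\ref{def:lift}, which has polynomially many generating faces. The bound on the size of faces is immediate, and Lemma~\ref{lem:flag} gives the rest of (i). Parts (ii) and (iii) follow from Lemmas~\ref{lem:realize} and~\ref{lem:obstruct}.
\end{proof}

\section{Constructing Hard Systems}\label{sec:hard}

A \emph{$t$-to-1 game} consists of a bipartite multigraph with parts $V$ and $V'$, finite alphabets $\Sigma$ and $\Sigma'$, and for each edge $e$ a map $\pi_e\colon\Sigma\to\Sigma'$ whose fibers have at most $t$ elements. A \emph{labeling} $\lambda$ assigns elements of $\Sigma$ to $V$ and elements of $\Sigma'$ to $V'$. It \emph{satisfies} an edge $e$ from $v\in V$ to $u\in V'$ if $\pi_e(\lambda(v))=\lambda(u)$. We use three results from the literature.

\begin{itemize}
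\item[(A)] \emph{Hardness of games.} Let $t=2$ \cite{openai} or $t=4$ \cite{fmw}. For every $\delta>0$ there are fixed alphabets for which it is NP-hard to distinguish $t$-to-1 games in which some labeling satisfies every edge from those in which no labeling satisfies more than a $\delta$ fraction of the edges. (Weights on the edges would not affect our argument.)
\item[(B)] \emph{The cutting lemma}, in its weighted form (\cite{cf}; see also \cite[Section 6.5]{matousek}). For every $m$ and $\eta>0$ there is an integer $K=K(m,\eta)$ with the following property. Given a random affine function on $\R^m$ with finitely many outcomes, one can cover $\R^m$ by at most $K$ polyhedra, each an intersection of at most $K$ closed halfspaces, so that on each polyhedron the function \emph{changes sign} (takes both a positive and a negative value) with probability at most $\eta$.
\item[(C)] \emph{Austin's junta theorem} \cite[Theorem 1.1]{austin}. For all $L,\eps>0$ there is an integer $k_0$ with the following property. For every finite set $\Sigma$ and every $f\colon[0,1]^\Sigma\to\R$ that is $L$-Lipschitz in the $\ell_\infty$ metric, there is $J\subseteq\Sigma$ with $|J|\le k_0$ and $\|f-\E_Jf\|_1<\eps$. Here $\E_J$ is conditional expectation given the coordinates in $J$, under Lebesgue measure.
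\end{itemize}

The reduction is built from a small geometric gadget.

\begin{definition}\label{def:template}
A \emph{$(t,q,r)$-template} consists of a partition of $[0,1]$ into finitely many intervals called \emph{cells}, a map $\beta\colon[0,1]\to\R^r$ that is constant on cells, a finite set $H$ of $q$-tuples $h=(h_1,\ldots,h_q)$ of unions of cells, a probability distribution $\nu$ on $H$, and a number $\gamma>0$, such that
\begin{itemize}
\item[(T1)] for every $h\in H$, some two of the sets $\conv\beta(h_j)$ are disjoint, and
\item[(T2)] for every $j\in[q]$ there is a coupling of a uniform point $a\in[0,1]^t$ with $h\sim\nu$ under which, almost surely, $h_j$ contains all points of $[0,1]$ within distance $\gamma$ of any of $a_1,\ldots,a_t$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:templates}
There exist a $(2,3,1)$-template, a $(2,2,2)$-template, and a $(t,2,2t)$-template for every $t$.
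\end{lemma}
\begin{proof}
To verify (T2) it is enough to couple $a$ with $h_j$, since the rest of $h$ can be sampled conditionally on $h_j$.

\smallskip\noindent\underline{Case 1: $(2,3,1)$.}
Use six equal cells, and let $\beta$ number them from left to right. Choose $\theta=\frac13,\frac12,\frac23$ with probabilities $\frac3{10},\frac25,\frac3{10}$, and let $h$ be a uniformly random ordering of the three sets $[0,\theta)$, $[\theta,1]$, and $[0,1]$. The first two of these give (T1).

The set $h_j$ equals $[0,\theta)$ with probability $\frac1{10},\frac2{15},\frac1{10}$ for the three values of $\theta$, and the same holds for $[\theta,1]$. The regions
\[
R_\theta=\{a\in[0,1]^2\mid a_1,a_2<\theta-\gamma,\ a_1+a_2<1\}
\]
are nested. As $\gamma\to0$ their areas tend to $\frac19,\frac14,\frac7{18}$, which exceed the partial sums $\frac1{10},\frac7{30},\frac13$. So for small $\gamma$ there are disjoint sets $S_\theta\subseteq R_\theta$ of areas $\frac1{10},\frac2{15},\frac1{10}$. Put $h_j=[0,\theta)$ if $a\in S_\theta$, put $h_j=[1-\theta,1]$ if $(1,1)-a\in S_\theta$, and put $h_j=[0,1]$ otherwise. This gives (T2).

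\smallskip\noindent\underline{Case 2: $(2,2,2)$.}
Close $[0,1]$ into a circle with $48$ equal cells, and let $\beta$ send them in order to the vertices of a regular polygon. Let $h$ be a uniformly random ordered pair of complementary arcs made of cells, one of length $\frac13$ and one of length $\frac23$. Then (T1) holds.

The circular distance between $a_1$ and $a_2$ is uniform on $[0,\frac12]$. The midpoint of the shorter arc between them is uniform and independent of this distance. Round the midpoint down to a multiple of $\frac1{48}$, and center $h_j$ there. Give $h_j$ length $\frac13$ if the distance is at most $\frac14$, and length $\frac23$ otherwise. Both points lie in $h_j$, at distance at least $\frac16-\frac18-\frac1{48}=\frac1{48}$ from its ends, so (T2) holds with $\gamma=\frac1{50}$.

\smallskip\noindent\underline{Case 3: $(t,2,2t)$.}
Use $N=5t^2+1$ equal cells, numbered $0,\ldots,N-1$ and identified with $\Z_N$. Let $\beta$ send cell $c$ to $(c,c^2,\ldots,c^{2t})$. For $k\in\Z_N^t$, let $S(k)$ be the union of the cells within cyclic distance one of some $k_i$. Let $h$ consist of $S(k)$ and its complement in random order, with $k$ uniform. Membership in $S(k)$ changes at most $2t$ times along $[0,1]$, so a polynomial of degree at most $2t$ gives (T1).

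Now let $k$ list the cells containing $a_1,\ldots,a_t$. Let $z$ be the least residue at cyclic distance at least three from all differences $k_i-k_{i'}$, which exists because $N>5t^2$. Since $z$ depends only on these differences, the map $k\mapsto k'=k+(z,\ldots,z)$ is a bijection, and $k'$ is uniform. Let $h_j$ be $S(k)$ or the complement of $S(k')$, each with probability $\frac12$. Both sets contain $S(k)$, so (T2) holds with $\gamma=1/(2N)$.
\end{proof}

Fix a $(t,q,r)$-template. We give $[0,1]^\Sigma$ Lebesgue measure and $H^{\Sigma'}$ the product of copies of $\nu$. For a map $\pi\colon\Sigma\to\Sigma'$, say that $x\in[0,1]^\Sigma$ and $y\in H^{\Sigma'}$ are \emph{$(\pi,j)$-compatible} if
\[
x_b\in(y_{\pi(b)})_j\qquad\text{for every }b\in\Sigma.
\]
To a $t$-to-1 game $G$ we associate a $q$-system $\F_G$ on the index set $V'\times H^{\Sigma'}$. For $v\in V$ and $x\in[0,1]^\Sigma$, let $\rho(v,x)$ consist of all $((u,y),j)$ such that $x$ and $y$ are $(\pi_e,j)$-compatible for some edge $e$ between $v$ and $u$. These sets are the rows of $\F_G$. The row $\rho(v,x)$ depends only on $v$ and on the cells containing the coordinates of $x$. So for fixed alphabets, $\F_G$ can be computed in polynomial time.

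\begin{lemma}\label{lem:complete}
If some labeling satisfies every edge of $G$, then $\F_G$ has a strong solution in $\R^r$.
\end{lemma}
\begin{proof}
Let $\lambda$ be the labeling. Write each row as $\rho(v,x)$ in one way, and place it at $\beta(x_{\lambda(v)})$. If this row contains $((u,y),j)$, then $x_{\lambda(v)}\in(y_{\lambda(u)})_j$. Hence $P_{(u,y),j}\subseteq\conv\beta\big((y_{\lambda(u)})_j\big)$, and (T1) applies.
\end{proof}

To recover a labeling from a weak solution, we first find large sets on which one separating function is never positive. The next lemma is a variant of the theorem of Alon, Pach, Pinchasi, Radoi\v{c}i\'c, and Sharir \cite{apprs} on large homogeneous rectangles. We need each side of the rectangle to come from a short list that is chosen without knowledge of the other side.

\begin{lemma}\label{lem:rectangle}
For every $d$ and $q$ there are constants $C$ and $c>0$, and two assignments as follows.
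\begin{itemize}
\item To each probability space $\Omega$ with a measurable map $p\colon\Omega\to\R^d$ taking finitely many values, we assign a family $\mathcal A$ of at most $C$ events.
\item To each finite probability space $\Omega'$ with affine functions $g_{y,j}$ on $\R^d$, where $y\in\Omega'$, $j\in[q]$, and $\sum_jg_{y,j}=0$, we assign a family $\mathcal B$ of at most $C$ events.
\end{itemize}
For any such $(\Omega,p)$ and $(\Omega',g)$, there are $A\in\mathcal A$ and $B\in\mathcal B$, both of probability at least $c$, and $j\in[q]$, such that $g_{y,j}(p(x))\le0$ for all $x\in A$ and $y\in B$.
\end{lemma}
\begin{proof}
Apply (B) to $g_{y,j}$, with $y$ random, $j$ uniform, and $\eta=1/(2q)$. Write $K=K(d,1/(2q))$. Let $\mathcal B$ consist of the events
\[
B(Q,j)=\{y\mid g_{y,j}\le0\text{ on }Q\},
\]
where $Q$ is a polyhedron of the cover. For a given $Q$, with probability at least $\frac12$ none of $g_{y,1},\ldots,g_{y,q}$ changes sign on $Q$. As they sum to zero, one of them is then nonpositive on $Q$. So for every $Q$, some $B(Q,j)$ has probability at least $1/(2q)$.

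Identify the affine functions on $\R^d$ with $\R^{d+1}$. Each $x\in\Omega$ defines a linear function $f\mapsto f(p(x))$ on this space. Apply (B) to these functions with $\eta=1/(2K^2)$, and for each polyhedron $Q'$ of the resulting cover put
\[
A(Q')=\{x\mid f(p(x))\ge0\text{ for all }f\in Q'\}.
\]
Let $\mathcal A$ consist of $\Omega$ and all intersections of these events. The sizes of $\mathcal A$ and $\mathcal B$ are bounded in terms of $d$ and $q$.

Let $W\subseteq\R^d$ be a closed halfspace. Choose an affine function $f$ that is positive at the values of $p$ in $W$ and negative at the other values of $p$, and choose $Q'$ containing $f$. Then $A(Q')\subseteq p^{-1}(W)$. Every $x$ in the difference defines a function that changes sign on $Q'$, so the difference has probability at most $1/(2K^2)$.

Some polyhedron $Q$ of the first cover has $\Pr[p\in Q]\ge1/K$. Applying the previous paragraph to its at most $K$ defining halfspaces gives $A\in\mathcal A$ with $A\subseteq p^{-1}(Q)$ and $\Pr[A]\ge1/(2K)$. Take $B=B(Q,j)$ of probability at least $1/(2q)$.
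\end{proof}

We next extract labels from such a rectangle. Applying (C) to the distance from a set is an idea from Austin's paper \cite{austin}.

\begin{lemma}\label{lem:lists}
For every $c>0$ there is an integer $k$, depending only on $c$ and the template, with the following property. For any alphabets, one can assign to all measurable $A\subseteq[0,1]^\Sigma$ and $B\subseteq H^{\Sigma'}$ of measure at least $c$ sets $J(A)\subseteq\Sigma$ and $J'(B)\subseteq\Sigma'$ of size at most $k$, so that
\[
\pi(J(A))\cap J'(B)\ne\emptyset
\]
whenever $\pi\colon\Sigma\to\Sigma'$ has fibers of size at most $t$ and, for some $j$, no pair in $A\times B$ is $(\pi,j)$-compatible.
\end{lemma}
\begin{proof}
Let $f(x)=\max\{0,1-\dist_\infty(x,A)/\gamma\}$. By (C) there is a set $J(A)$ of size at most $k_0=k_0(\gamma,c)$ such that $\bar f=\E_{J(A)}f$ satisfies $\|f-\bar f\|_1\le c^2/2$. Note that $0\le\bar f\le1$ and $\E\bar f\ge c$.

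Let $\chi$ be the indicator of $B$, with orthogonal (Efron--Stein) decomposition $\chi=\sum_{S\subseteq\Sigma'}\chi^S$ \cite[Section 8.3]{odonnell}. Thus $\E_I\chi=\sum_{S\subseteq I}\chi^S$ for every $I$, and $\sum_S\|\chi^S\|_2^2\le1$. Put $\theta=c^4/2^{k_0+2}$, and let $J'(B)$ be the union of all $S$ with $|S|\le k_0$ and $\|\chi^S\|_2^2\ge\theta$. Then $|J'(B)|\le k_0/\theta$, so we may take $k=\lceil k_0/\theta\rceil$.

Now let $\pi$ and $j$ be as in the statement. Independently for each $i\in\Sigma'$, draw $(a,y_i)$ from the $j$-th coupling in (T2), and use the first $|\pi^{-1}(i)|$ entries of $a$ as the coordinates $x_b$ with $b\in\pi^{-1}(i)$. Both $x$ and $y$ have their product distributions. Almost surely every point within distance $\gamma$ of $x$ is $(\pi,j)$-compatible with $y$, and therefore $f(x)\chi(y)=0$.

Let $I=\pi(J(A))$. The coordinates of $y$ outside $I$ are independent of $(x_{J(A)},y_I)$, so
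\[
\frac{c^2}2\ge\E\big[\bar f(x)\chi(y)\big]=\E\big[\bar f(x)\,(\E_I\chi)(y)\big]\ge c^2-\|\E_I\chi-\E\chi\|_2.
\]
Hence $\sum_{\emptyset\ne S\subseteq I}\|\chi^S\|_2^2\ge c^4/4$. Since $|I|\le k_0$, some nonempty $S\subseteq I$ has $\|\chi^S\|_2^2\ge\theta$. This $S$ is contained in $I\cap J'(B)$.
\end{proof}

\begin{lemma}\label{lem:sound}
There is $\delta_0>0$, depending only on $d$ and the template, such that if $\F_G$ has a weak solution in $\R^d$, then some labeling satisfies at least a $\delta_0$ fraction of the edges of $G$.
\end{lemma}
\begin{proof}
Let $p$ be a weak solution, and let $g_{(u,y),j}$ be functions given by Lemma~\ref{lem:separation}. Lemma~\ref{lem:rectangle} assigns to each $v\in V$ a family $\mathcal A_v$, using the map $x\mapsto p(\rho(v,x))$, and to each $u\in V'$ a family $\mathcal B_u$, using the functions $g_{(u,y),j}$. Discard the members of measure less than $c$. Give $v$ the list of labels $\bigcup_{A\in\mathcal A_v}J(A)$, and give $u$ the list $\bigcup_{B\in\mathcal B_u}J'(B)$. Each list has at most $Ck$ elements.

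Let $e$ be an edge between $v$ and $u$, and take $A\in\mathcal A_v$, $B\in\mathcal B_u$, and $j$ from Lemma~\ref{lem:rectangle}. If some $(x,y)\in A\times B$ were $(\pi_e,j)$-compatible, then $((u,y),j)$ would lie in $\rho(v,x)$, and $g_{(u,y),j}$ would be positive at $p(\rho(v,x))$. This is impossible. By Lemma~\ref{lem:lists}, $\pi_e$ maps some label in the list of $v$ into the list of $u$. Choosing labels uniformly and independently from the lists therefore satisfies each edge with probability at least $\delta_0=(Ck)^{-2}$.
\end{proof}

\hardprop*
\begin{proof}
Take a $(2,q,r)$-template from Lemma~\ref{lem:templates}. The constant $\delta_0$ of Lemma~\ref{lem:sound} does not depend on the alphabets, so we may apply (A) with $t=2$ and some $\delta<\delta_0$. By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, the map $G\mapsto\F_G$ is the required reduction, apart from the size of the rows.

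Let $\F$ consist of all subsets of size at most $d+1$ of the rows of $\F_G$. For fixed $d$ it has polynomial size. A strong solution of $\F_G$ gives one of $\F$, by placing each subset at the point of a row that contains it. Conversely, suppose that $\F$ has a weak solution in $\R^d$, and take functions $g_{s,j}$ from Lemma~\ref{lem:separation}. For any row $\rho\in\F_G$, every $d+1$ or fewer of the convex sets $\{g_{s,j}>0\}$ with $(s,j)\in\rho$ have a common point. By Helly's theorem they all do, and these points form a weak solution of $\F_G$.
\end{proof}

\section{Approximating the Embedding Dimension and Concluding Remarks}\label{sec:conclusion}

We can now combine the two constructions.

\mainthm*
\begin{proof}
Use $(q,r)=(3,1)$ for (I) and $(q,r)=(2,2)$ for (II). Given a formula, Proposition~\ref{prop:hard} produces a $q$-system $\F$ whose rows have at most $d+1$ elements.

If $\F$ is not proper, then it has no solution and the formula is unsatisfiable. In this case we output the boundary of the $(d+1)$-dimensional cross-polytope. This is a flag $d$-sphere, so it is not $d$-Leray and hence not $d$-representable.

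Otherwise we output the complex $\Delta$ from Theorem~\ref{thm:lift}. Its faces have at most $d+1$ elements, so they can all be listed in polynomial time, and it is flag when $q=2$. If the formula is satisfiable, then $\odim(\Delta)\le r+2$. If not, then $\rep(\Delta)>d$ with probability at least $1/2$.
\end{proof}

\maincor*
\begin{proof}
For (a), apply part (II) of Theorem~\ref{thm:main} with $d=\max\{4,f(f(4))\}$, and accept a formula when $w(\Delta)\le f(4)$. Satisfiable formulas are always accepted. Acceptance implies $\rep(\Delta)\le d$, so unsatisfiable formulas are rejected with probability at least $1/2$. Thus $\mathrm{NP}\subseteq\mathrm{coRP}$, which implies $\mathrm{NP}=\mathrm{ZPP}$.

For (b), we may assume $d\ge4$. Part (I) gives a randomized reduction from unsatisfiability to membership in the class. Hence $\mathrm{coNP}\subseteq\mathrm{AM}$, and the polynomial hierarchy collapses by a theorem of Boppana, H\aa stad, and Zachos \cite{bhz}.
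\end{proof}

If one uses the case $t=4$ of (A) together with the $(4,2,8)$-template, the same proof gives Proposition~\ref{prop:hard} for $(q,r)=(2,8)$. So the theorem of Fei, Minzer, and Wang by itself yields the hardness of distinguishing $\odim(\Delta)\le10$ from $\rep(\Delta)>d$ for flag complexes and every fixed $d\ge10$. Corollary~\ref{cor:main}(a) follows unchanged, and (b) follows with $10$ in place of $3$.

\paragraph{Concluding Remarks.}
Curry, Jeffs, Youngs, and Zhao \cite{cjyz} asked what dimension an inductively pierced code requires when balls are replaced by other convex regions. These are the codes obtained from $\{\emptyset\}$ by repeating the following step: choose $\sigma\subseteq\tau$ such that every $\gamma$ with $\sigma\subseteq\gamma\subseteq\tau$ is a codeword, and add all the codewords $\gamma\cup\{n\}$ for a new index $n$. For arbitrary convex sets, the technique of cutting off caps from Cruz, Giusti, Itskov, and Kronholm \cite{cgik} gives a short answer. It shows how much changes when chordality is dropped in Theorem~\ref{thm:main}(II).

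\begin{proposition}
Every inductively pierced code $\C$ has $\odim(\C)\le2$.
\end{proposition}
\begin{proof}
A \emph{cap} is a nonempty intersection of the open unit disk with an open half-plane. We maintain a realization inside the disk in which every atom contains a cap, taking closures relative to the disk. To perform a step, choose two disjoint caps in the atom of $\tau$, and let $U_n$ be one of them. For each $\gamma$ between $\sigma$ and $\tau$ choose a cap $W_\gamma$, so that the closures of these caps are disjoint and lie in $U_n$. Remove the closure of $W_\gamma$ from $U_i$ for every $i\in\tau\setminus\gamma$. All sets remain convex and open. The codeword on the closure of $W_\gamma$ is $\gamma\cup\{n\}$, on the rest of $U_n$ it is $\tau\cup\{n\}$, and nothing changes outside $U_n$.
\end{proof}

Since $1$-representable complexes can be recognized in polynomial time, the dimension $3$ in Theorem~\ref{thm:main}(I) cannot be lowered to $1$ unless $\mathrm{NP}=\mathrm{ZPP}$. This leaves only the plane, where Lemma~\ref{lem:bend} has no evident analog.

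\begin{question}
Is there a constant $d$ and a polynomial-time algorithm that distinguishes $2$-representable complexes from complexes that are not $d$-representable?
\end{question}

We also do not know whether part (II) holds with $3$ in place of $4$, or whether the reductions can be made deterministic. Randomness enters only through the choice of the rows $\rho_x$ in Definition~\ref{def:lift}.

\end{document}
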